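\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=1.1in]{geometry}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Net}{\mathscr{N}}
\newcommand{\Mon}{\mathscr{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Rec}{\overline{\mathrm{Rec}}}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\title[Recurrent components of abelian networks]{Recurrent components of abelian networks:\\ classification and enumeration}
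\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every finite locally irreducible abelian network determines a finitely generated abelian group $\G$. Chan and Levine showed that the torsion subgroup of $\G$ acts freely on the invertible recurrent components of the trajectory digraph. We determine the set of all recurrent components, with no assumption on the spectral radius or the connectivity of the network. It is a finite union of parallel orthants in a $\G$-torsor, one in each orbit of a subgroup of finite index, and we compute the corners of these orthants. Conversely, every set of this shape that is closed under adding letters comes from a network.

It follows that the whole group $\G$ acts freely and transitively if and only if the network has no leading critical component. For critical networks we obtain the number of recurrent components at every level.

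We also count the recurrent configurations in each component of a rotor network. On the cycle the answer is a closed formula, which proves a conjecture of Chan and Levine and answers their question on how much the counts differ between components.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{abelian network} is a system of automata that send letters to each other, each one insensitive to the order in which its letters arrive. Sandpiles and rotor walks are the basic examples. All networks in this paper are finite and locally irreducible; the definitions are recalled in \S\ref{s.review}.

\subsection{The story so far}

Bond and Levine \cite{BL16a,BL16b,BL16c} associate to a network $\Net$ with alphabet $A$ a production matrix $P$ and a subgroup $K\subseteq\Z^A$ of finite index. They proved that $\Net$ halts on all inputs exactly when the spectral radius $\lambda(P)$ is less than $1$. In that case the group
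\[ \G:=\Z^A/\Lambda,\qquad \Lambda:=(I-P)K, \]
acts freely and transitively on the recurrent states.

Chan and Levine \cite{CL22} asked what $\G$ says about a network that need not halt. They replace the recurrent states by the set $\Rec(\Net)$ of \emph{recurrent components} of the trajectory digraph. Adding letters to the input gives an action on this set of the \emph{shift monoid} $\Mon$, the image of $\N^A$ in $\G$. Their main theorem \cite[Theorem~1.1]{CL22} says that the torsion subgroup $\Tor(\Net)$ of $\G$ acts freely on a subset of $\Rec(\Net)$, the \emph{invertible} components. For strongly connected networks with $\lambda(P)=1$, they show that the orbits are the level sets of a conserved quantity, apart from finitely many levels \cite[Theorems~1.2 and~5.25]{CL22}.

For other nonhalting networks these results describe neither the set being acted on nor its orbits, and they do not count the noninvertible components. We describe all of $\Rec(\Net)$, for every network, and we show that no further constraint on it holds in general.

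\subsection{Which components are recurrent?}

Put two configurations in the same \emph{class} if one is obtained from the other by processing letters forward and backward, legally or not (\S\ref{s.classes}). The group $\G$ acts freely and transitively on the set $X$ of classes.

The \emph{production digraph} has vertex set $A$ and an edge $a\to b$ whenever $P(b,a)>0$. A letter is an \emph{ancestor} of every letter that it can reach, itself included. A strong component $C$ of this digraph, and each of its letters, is \emph{subcritical}, \emph{critical} or \emph{supercritical} according as $\lambda(P_{CC})$ is less than, equal to or greater than $1$.

\begin{definition}[Leading component, blocked class]
A critical strong component is \emph{leading} if all of its ancestors outside it are subcritical. Let $L_1,\dots,L_k$ be the leading components, and let $B_i$ be the set of ancestors of $L_i$. A class is \emph{blocked at $i$} if it contains a configuration, with locally recurrent state, in which no letter of $B_i$ can be legally processed. It is \emph{blocked} if it is blocked at some $i$.
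\end{definition}

\begin{theorem}\label{t.main}
Let $\Net$ be any network. Choose letters $c_i\in L_i$, and let $E$ be the group of units of $\Mon$.
\begin{enumerate}
\item Sending a component to its class identifies $\Rec(\Net)$ with the set of classes that are not blocked.
\item Each $c_i$ has infinite order in $\G$, and the sum $H:=E\oplus\Z c_1\oplus\dots\oplus\Z c_k$ is direct and has finite index in $\G$. Each $H$-orbit in $X$ meets $\Rec(\Net)$ in a single orthant
\[ \xi+E+\N c_1+\dots+\N c_k. \]
\end{enumerate}
\end{theorem}

The injectivity in (i) is \cite[Proposition~4.9]{CL22}. The corners $\xi$ are computed in Theorem~\ref{t.corners}, and the orbits of the torsion group in Theorem~\ref{t.orbits}. As a consequence we learn exactly when the theorem of Bond and Levine survives without halting.

\begin{corollary}\label{c.transitive}
Let $\Net$ be any network.
\begin{enumerate}
\item The action of $\Mon$ on $\Rec(\Net)$ extends to $\G$ if and only if there is no leading component, and then $\G$ acts freely and transitively. This applies to every strongly connected supercritical network.
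\item $\Tor(\Net)$ is transitive on the invertible components if and only if $\det(I-P)\ne0$. In that case $|\Rec(\Net)|=[\Z^A:K]\,|\det(I-P)|$. Otherwise there are infinitely many orbits.
\end{enumerate}
\end{corollary}

\subsection{Which actions occur?}

Theorem~\ref{t.main} has a full converse. To state it, let $\Lambda$ be an arbitrary subgroup of $\Z^A$. As before, write $\Mon$ for the image of $\N^A$ in $\G=\Z^A/\Lambda$ and $E$ for its group of units.

\begin{definition}[Admissible set]
A set $U\subseteq\G$ is \emph{admissible} if $U+\Mon\subseteq U$ and there are letters $c_1,\dots,c_k$ ($k\ge0$) of infinite order in $\G$ with the following properties. The sum $H=E\oplus\Z c_1\oplus\dots\oplus\Z c_k$ is direct and of finite index, and $U$ meets each coset of $H$ in a translate of $E+\N c_1+\dots+\N c_k$.
\end{definition}

\begin{theorem}\label{t.converse}
A set with an action of $\N^A$ is isomorphic to $\Rec(\Net)$, for some network $\Net$ with alphabet $A$, if and only if it is isomorphic to an admissible subset of a quotient of $\Z^A$.
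\end{theorem}

Theorem~\ref{t.converse} is proved in \S\ref{s.converse}, together with a version for strongly connected critical networks.

\subsection{Critical networks at every level}

Suppose that $\Net$ is strongly connected and critical. Let $s$ be the positive integer vector with coprime entries such that $s^\top P=s^\top$. The \emph{level} is an integer function on classes that increases by $s(a)$ when a letter $a$ is added. Write $\Rec(\Net,m)$ for the set of recurrent components of level $m$.

Fix a letter $c$. Discarding every $c$ that is produced turns $\Net$ into a halting network, whose recurrent states are permuted by adding $c$ and stabilizing. For a cycle $O$ of this permutation, let $h(O)$ be the largest level of $0.q$ with $q\in O$.

\begin{theorem}\label{t.levels}
For every strongly connected critical network and every letter $c$,
\[ \sum_m|\Rec(\Net,m)|\,z^m=\frac{z^{s(c)}}{1-z^{s(c)}}\sum_O z^{h(O)}. \]
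\end{theorem}

This covers the levels excluded in \cite[Theorem~1.2]{CL22}. The special case of sandpiles is due to Chan \cite{Chan18}, who used it to prove a conjecture of Perrot and Pham \cite{PP13} that grew out of Merino's theorem \cite{Mer97}. Theorem~\ref{t.levels} is the strongly connected critical case of Theorem~\ref{t.corners}.

\subsection{Example: rotor networks on the cycle}

The determinant in \cite[Theorem~1.4]{CL22} counts the recurrent configurations of a rotor network with $m$ chips. In Proposition~\ref{p.rotor} we separate this count into components.

Consider the bidirected cycle with vertices $v_j$, $j\in\Z_n$, where $n\ge3$. The \emph{weight} of a configuration with $x(v_j)$ chips at $v_j$ is $\sum_j j\,x(v_j)$ plus the number of $j$ for which the rotor at $v_j$ points to $v_{j-1}$, taken modulo $n$. For $m\ge1$ there is one recurrent component with $m$ chips and weight $i$ \cite[\S8.3]{CL22}. Let $r(n,m,i)$ be the number of recurrent configurations in it.

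Let $T_j$ be the Chebyshev polynomial of the first kind. Let $\psi_d(i)=\sum\omega^i$ be the Ramanujan sum, taken over the primitive $d$th roots of unity $\omega$.

\begin{theorem}\label{t.cycle}
For $n\ge3$, $m\ge1$ and $i\in\Z_n$,
\[ r(n,m,i)=\frac2n\sum_{d\mid\gcd(n,m)}\psi_d(i)\;[z^{m/d}]\,T_{n/d}\Big(\frac{1+z\cos(\pi d/2)}{1-z}\Big). \]
In particular, for fixed $n$ and $m$ the number $r(n,m,i)$ depends only on $\gcd(n,m,i)$.
\end{theorem}

The last sentence is \cite[Conjecture~8.3]{CL22}. In the same place Chan and Levine ask for the growth rate of
\[ \delta_n:=\max_{i,i'}|r(n,n,i)-r(n,n,i')|. \]
Let $\tau$ be the real root of $\tau^3+\tau^2+\tau=1$, and put
\[ \alpha:=\frac{(1+\tau)^2}{2\tau^3}=7.41\ldots,\qquad \beta:=\Big(\frac{1+\sqrt5}2\Big)^5=11.09\ldots. \]

\begin{theorem}\label{t.growth}
Let $p$ be the smallest divisor of $n\ge3$ that exceeds $2$. Put $\gamma=\beta$ if $p=4$, and $\gamma=\alpha$ otherwise. Then $\delta_n\asymp(n/p)^{-3/2}\gamma^{n/p}$, with absolute implied constants.
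\end{theorem}

\subsection{Proof ideas}

The least action principle of \cite{BL16a} remains true on a set of letters that contains its own ancestors. This shows that a blocked class is not recurrent. In the other direction, duality produces an element of $\Lambda$ that is positive on all letters outside $B_1\cup\dots\cup B_k$, so those letters never run out. The orthants appear because the $i$th obstruction sees only the letters of $B_i$. For the converse, we build an automaton that outputs the coordinates of its input relative to the corners of the orthants.

Several ingredients have precedents. Leading components are the distinguished classes of the Frobenius--Victory theorem \cite{Sch86}. Having one orthant in each coset is the Cohen--Macaulay condition for simplicial affine semigroups \cite{GSW76}. The supercritical case of Corollary~\ref{c.transitive} parallels the fact that the nonzero projective classes of a purely infinite simple ring form a group \cite{AGP02}; see \cite{AH21} for the link with sandpiles. We pass from increasing functions to automata as in \cite{HLW15}. Characters were used to count chip configurations in a given class in \cite{BGP19}. Our evaluation of the resulting determinant on the cycle is the argument behind Chambers' relation for Harper's equation \cite{Cha65}.

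\subsection{Summary of notation}\mbox{}

\medskip
\begin{tabular}{ll}
$x.q$, $[x.q]$ & a configuration and its class\\
$\Loc$ & the locally recurrent states\\
$P_{JJ'}$ & the submatrix of $P$ with rows $J$ and columns $J'$\\
$X$, $X_i$ & the set of classes, and of classes blocked at $i$\\
$L_i$, $B_i$, $c_i$ & a leading component, its ancestors, a chosen letter in it\\
$B$, $D$, $R$ & $\bigcup_iB_i$,\quad $A\setminus B$,\quad $B\setminus\{c_1,\dots,c_k\}$\\
$s_i$, $\ell_i$ & the $i$th exchange rate vector and level (\S\ref{s.leading})
\end{tabular}

\section{Review of abelian networks}\label{s.review}

This section fixes notation and states the results that we quote. References to \cite{CL22} follow the numbering of its arXiv version.

\subsection{Networks and components}

We use only the following data of a network: a finite alphabet $A$, a finite state set $Q$, commuting maps $t_a:Q\to Q$, and message vectors $M_a:Q\to\N^A$ satisfying
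\[ M_a(q)+M_b(t_aq)=M_b(q)+M_a(t_bq). \]
Conversely, such data define a network with one vertex and one loop. We identify each letter with its basis vector in $\Z^A$.

A \emph{configuration} is a pair $x.q$ with input $x\in\Z^A$ and state $q\in Q$. It is \emph{stable on} $J\subseteq A$ if $x\le0$ on $J$. Processing $a$ sends it to
\[ \pi_a(x.q):=(x+M_a(q)-a).t_aq, \]
and this step is \emph{legal} if $x(a)\ge1$. A word $w$ is a \emph{legal execution} if each of its steps is legal. The composite maps $t_w,M_w,\pi_w$ depend only on the vector $|w|\in\N^A$ of letter counts.

The network is \emph{locally irreducible} if any two states can be sent to a common state. In any finite network this is an equivalence relation on states whose classes are preserved by the $t_a$, so the assumption loses no generality.

The \emph{trajectory digraph} has the configurations as vertices and the legal steps as edges. A weak component is \emph{recurrent} if it contains an infinite directed walk (forward, backward or two-sided) in which every letter occurs infinitely often.

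The following facts are in \cite[\S\S3.3--3.4]{CL22}. There is a vector $e\in\N^A$ such that $t_eQ$ is the set $\Loc$ of \emph{locally recurrent} states. The maps $t_a$ permute $\Loc$. The resulting action of $\Z^A$ is transitive, and its stabilizer is the \emph{total kernel} $K$. The \emph{production matrix} $P$ is the nonnegative rational matrix with $M_\kappa(q)=P\kappa$ for all $\kappa\in K\cap\N^A$ and $q\in\Loc$.

\begin{lemma}[{\cite[Lemmas~4.11 and~4.13, Proposition~4.9]{CL22}}]\label{l.quoted}\mbox{}
\begin{enumerate}
\item There is an integer $N$ such that any legal execution using every letter at least $N$ times lies in a recurrent component.
\item Every recurrent component contains a legal walk
\[ \cdots\xrightarrow{v}x_{-1}.q\xrightarrow{v}x_0.q\xrightarrow{w}x_1.q\xrightarrow{w}\cdots \]
with $q\in\Loc$, where the letters of the word $v$ are exactly the subcritical letters and those of $w$ are exactly the others.
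\item If $x.q$ and $x'.q'$ lie in recurrent components and $\pi_u(x.q)=\pi_{u'}(x'.q')$ for some $u,u'\in\N^A$, then they lie in the same component.
\end{enumerate}
\end{lemma}

We also use the Perron--Frobenius theorem, in the forms listed in \cite[Lemma~3.10]{CL22}.

\subsection{Classes}\label{s.classes}

The maps $\pi_a$ are commuting bijections of $\Z^A\times\Loc$. Hence $t_u$, $M_u$ and $\pi_u$ are defined there for all $u\in\Z^A$, with $\pi_u(x.q)=(x+M_u(q)-u).t_uq$. The map $u\mapsto M_u(q)$ is increasing, and $M_{u+\kappa}(q)=M_u(q)+P\kappa$ for $\kappa\in K$.

A \emph{class} is an orbit of the maps $\pi_u$ on $\Z^A\times\Loc$. The class of an arbitrary configuration is defined as the class of its image under $\pi_e$. The class is constant on components.

The group $\Z^A$ acts on the set $X$ of classes by adding to the input. The action is transitive, because $\Z^A$ is transitive on $\Loc$. Its stabilizer is $\Lambda$, because $\pi_u(x.q)=x'.q$ holds exactly when $u\in K$ and $x-x'=(I-P)u$. So $\G$ acts freely and transitively on $X$.

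By Lemma~\ref{l.quoted}(iii), distinct recurrent components have distinct classes. From now on we regard $\Rec(\Net)$ as a subset of $X$. The shift action of \cite{CL22} is the restriction of the action on $X$. In these terms, \cite[Definition~4.19]{CL22} says that $\xi\in\Rec(\Net)$ is \emph{invertible} if $\xi+\Tor(\Net)\subseteq\Rec(\Net)$.

\subsection{Least action on a closed set}

Call $J\subseteq A$ \emph{closed} if it contains the ancestors of all its letters. If $j\ge1$ and $ja\in K$, then $0\le M_a(q)\le M_{ja}(q)=jPa$ for $q\in\Loc$. So in a locally recurrent state, a letter outside a closed set $J$ produces no letter of $J$. Therefore
\begin{equation}\label{e.monotone}
u\le u'\text{ on }J\quad\Longrightarrow\quad M_u(q)\le M_{u'}(q)\text{ on }J\qquad(q\in\Loc).
\end{equation}

\begin{lemma}[Least action]\label{l.least}
Let $J$ be closed and $q\in\Loc$. Suppose that $u\in\Z^A$ is nonnegative on $J$ and that $\pi_u(x.q)$ is stable on $J$. Then every legal execution $w$ for $x.q$ satisfies $|w|\le u$ on $J$.
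\end{lemma}

\begin{proof}
Otherwise $w$ has a prefix $w'b$ with $b\in J$, $|w'|\le u$ on $J$, and $|w'|(b)=u(b)$. By \eqref{e.monotone}, the number of $b$'s present after $w'$ is at most $x(b)+M_u(q)(b)-u(b)\le0$. So processing $b$ is not legal, a contradiction.
\end{proof}

\section{The classification of recurrent components}

In this section we prove Theorem~\ref{t.main} and deduce the orbit structure of the torsion group.

\subsection{Leading components and levels}\label{s.leading}

Put $B:=\bigcup_iB_i$, $D:=A\setminus B$ and $R:=B\setminus\{c_1,\dots,c_k\}$. Each $B_i$ is closed and is disjoint from $L_j$ for $j\ne i$. There is no edge from $L_i$ to $B_i\setminus L_i$.

\begin{lemma}\label{l.linear}\mbox{}
\begin{enumerate}
\item For each $i$ there is $s_i\in\N^A$ with support $B_i$ and $s_i^\top P=s_i^\top$.
\item $\Lambda$ contains a nonnegative vector $y$ with support $D$.
\item $\lambda(P_{RR})<1$, and $\Lambda$ contains a vector $y'$ that is positive on $R$.
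\item $E$ is the subgroup of $\G$ generated by $D$. Each $c_i$ has infinite order, and the sum $H=E\oplus\bigoplus_i\Z c_i$ is direct and has finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\sigma$ be a positive rational vector with $\sigma^\top P_{L_iL_i}=\sigma^\top$. Put $J=B_i\setminus L_i$, so that $\lambda(P_{JJ})<1$. Extend $\sigma^\top$ to $J$ by $\sigma^\top P_{L_iJ}\sum_{j\ge0}P_{JJ}^{\,j}$, and by zero outside $B_i$. The result is a rational left fixed vector of $P$. It is positive on $J$ because every letter of $J$ has a path to $L_i$. Now clear denominators.

(ii) We first show that any $s\ge0$ with $s^\top P=s^\top$ vanishes on $D$. Its support $J$ is closed, since $s(a)\ge s(b)P(b,a)$. For each strong component $C\subseteq J$ we have $s_C^\top P_{CC}\le s_C^\top$, with equality exactly when there is no edge from $C$ to $J\setminus C$. By Perron--Frobenius, $C$ is critical in the case of equality and subcritical otherwise. So the components with no edge to the rest of $J$ are leading. Every letter of $J$ is an ancestor of one of them, and hence $J\subseteq B$.

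By Farkas' lemma, for any rational subspace and any coordinate, either the subspace or its orthogonal complement contains a nonnegative rational vector that is positive in that coordinate. Apply this to $(I-P)\Q^A$ and each coordinate $d\in D$. We have just excluded the second alternative. Summing over $d$ and scaling, we obtain a nonnegative $y\in\Lambda$ that is positive on $D$. Since $s_i^\top y=0$ for all $i$, it vanishes on $B$.

(iii) The matrix $P_{RR}$ is block triangular. Its diagonal blocks are subcritical blocks and proper principal submatrices of the irreducible matrices $P_{L_iL_i}$. Hence $\lambda(P_{RR})<1$. Let $\kappa\in K$ be a positive multiple of $(I-P_{RR})^{-1}\one$, extended by zero, and take $y'=(I-P)\kappa$.

(iv) By (ii), each letter of $D$ is a unit of $\Mon$. Conversely, if $n,n'\in\N^A$ and $n+n'\in\Lambda$, then $s_i^\top n=0$ for all $i$, so $n$ is supported on $D$. This identifies $E$. The functional $s_i^\top$ on $\G$ vanishes on $E$ and on $c_j$ for $j\ne i$, but not on $c_i$. So $c_i$ has infinite order and the sum is direct. Finally, $\G/H$ is a quotient of $\Z^R$ by a subgroup containing $(I-P_{RR})(K\cap\Z^R)$, and is finite by (iii).
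\end{proof}

Normalize $s_i$ to have coprime entries. Since $s_i^\top$ vanishes on $\Lambda$, there is a function $\ell_i:X\to\Z$, unique up to an additive constant, with
\[ \ell_i(\xi+x)=\ell_i(\xi)+s_i^\top x. \]
We call it the $i$th \emph{level}, and we write $\ell_i(q):=\ell_i([0.q])$. For a strongly connected critical network, we choose the constant so that $\ell_1$ is the level of \cite{CL22}. Let $X_i$ be the set of classes blocked at $i$. From the definition,
\begin{equation}\label{e.cap}
\ell_i(\xi)\le\max_{q\in\Loc}\ell_i(q)\qquad\text{for all }\xi\in X_i.
\end{equation}

\subsection{Recurrent and blocked classes}

\begin{proof}[Proof of Theorem~\ref{t.main}(i)]
\emph{A recurrent class is not blocked.} Suppose that $\xi\in\Rec(\Net)\cap X_i$, and take the walk of Lemma~\ref{l.quoted}(ii). There is $u\in\Z^A$ such that $\pi_u(x_0.q)$ is stable on $B_i$.

Choose a nonnegative $\kappa\in K$ with support $L_i$ such that $P\kappa=\kappa$ on $L_i$. Then $P\kappa=\kappa$ on all of $B_i$. So adding $\kappa$ to $u$ does not change the input of $\pi_u(x_0.q)$ on $B_i$, and we may assume that $u\ge0$ on $L_i$.

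Every letter of $B_i\setminus L_i$ occurs in $v$, so $u+j|v|\ge0$ on $B_i$ for some $j\ge0$. The configuration $\pi_{u+j|v|}(x_{-j}.q)=\pi_u(x_0.q)$ is stable on $B_i$. By Lemma~\ref{l.least}, the number of occurrences of $c_i$ in a legal execution for $x_{-j}.q$ is bounded. But $v^jw^l$ is such an execution for every $l$, and $c_i$ occurs in $w$. This is a contradiction.

\emph{A class that is not blocked is recurrent.} Let $\xi$ be such a class, and let $N$ be as in Lemma~\ref{l.quoted}(i). Take a representative of $\xi$ with locally recurrent state. Add to its input a large multiple of $y'$, and then a large multiple of $y$. This gives a representative $x.q$ with $x\ge N$ on $R\cup D$.

Process each letter of $R\cup D$ exactly $N$ times, which is legal. Then go through the alphabet cyclically forever, processing each letter once on its turn if that is legal. No configuration that we meet is stable on $B_i$, so some letter of $B_i$ is processed infinitely often.

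Suppose that $a$ is processed infinitely often and $P(b,a)>0$. Since $M_u(q)\ge jPa$ whenever $u\ge ja\in K$, infinitely many $b$'s are produced, and so $b$ is processed infinitely often too. Following a path to $c_i$, we see that every $c_i$ is processed infinitely often. Thus a finite initial part of our execution uses every letter at least $N$ times, and $\xi\in\Rec(\Net)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}(ii)]
The claims about $H$ are Lemma~\ref{l.linear}(iv). The set $X_i$ is preserved by subtracting any letter, and by adding any letter outside $B_i$. In particular it is invariant under $E$ and under $\Z c_j$ for $j\ne i$.

Fix $\xi\in X$. By \eqref{e.cap}, $\xi+jc_i\notin X_i$ for large $j$. On the other hand, subtracting a large multiple of $y'$ gives a representative of $\xi$ that is stable on $R\supseteq B_i\setminus\{c_i\}$. So $\xi-jc_i\in X_i$ for large $j$. Hence there is an integer $m_i$ such that, for all $\varepsilon\in E$ and $j_1,\dots,j_k\in\Z$,
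\begin{equation}\label{e.threshold}
\xi+\varepsilon+\sum_l j_lc_l\in X_i\quad\Longleftrightarrow\quad j_i<m_i.
\end{equation}
By part (i), the orbit $\xi+H$ meets $\Rec(\Net)$ in the orthant with corner $\xi+\sum_im_ic_i$.
\end{proof}

\subsection{Orbits of the torsion group}

Say that two classes $\xi$ and $\xi+x$ have the same \emph{total level} if $s^\top x=0$ for every real vector $s$ with $s^\top P=s^\top$. Call a total level \emph{stoppable} if it contains a blocked class. The next theorem extends \cite[Theorem~5.25(ii),(iii)]{CL22} to all networks.

\begin{theorem}\label{t.orbits}
At a total level that is not stoppable, $\Tor(\Net)$ acts freely and transitively on the recurrent components, and all of them are invertible. At a stoppable total level there are fewer than $|\Tor(\Net)|$ recurrent components, and none is invertible. The total level of $\xi$ is not stoppable if $\ell_i(\xi)>\max_{q\in\Loc}\ell_i(q)$ for all $i$.
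\end{theorem}

\begin{proof}
A vector $x\in\Z^A$ is orthogonal to all left fixed vectors of $P$ exactly when $x\in(I-P)\Q^A$, that is, when $x$ has finite order in $\G$. So the total levels are the orbits of $\Tor(\Net)$ on $X$. The first two claims now follow from Theorem~\ref{t.main}(i), and the last from \eqref{e.cap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c.transitive}]
(i) If $k=0$, then $\Rec(\Net)=X$. If $k\ge1$, then the corner of an orthant is not in $\Rec(\Net)+c_1$, so the shift by $c_1$ is not a bijection.

(ii) If $\det(I-P)\ne0$, then $k=0$ by Lemma~\ref{l.linear}(i), and $\G$ is finite of order $[\Z^A:K]\,|\det(I-P)|$. So (i) applies. If $\det(I-P)=0$, some letter $a$ has infinite order in $\G$. Choose $\xi$ satisfying the inequalities of Theorem~\ref{t.orbits}. The classes $\xi+ja$, $j\ge0$, are invertible recurrent components in distinct orbits.
\end{proof}

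\begin{example}
On the bidirected $6$-cycle, let each processed chip send one chip to both neighbors. This network is strongly connected and supercritical, and
\[ \G=\langle v_j\mid v_j=v_{j-1}+v_{j+1}\rangle\cong\Z^2. \]
The torsion group is trivial, so its action carries no information. By Corollary~\ref{c.transitive}, $\Z^2$ acts freely and transitively on the recurrent components.
\end{example}

\section{Corners and thief networks}

In this section we locate the corners of the orthants by means of a halting network.

The \emph{thief network} $\Net_R$ of \cite[\S5.2]{CL22} has the same transitions as $\Net$, but discards every produced letter that is not in $R$. Its production matrix is $P$ with the rows outside $R$ set to zero. By Lemma~\ref{l.linear}(iii), all of its letters are subcritical.

For such a network we use \cite[Lemmas~4.25 and~4.27, Theorem~4.28]{CL22}. Each recurrent component contains exactly one stable configuration, which can be legally reached from the whole component and has the form $0.q$. The states $q$ that arise in this way are the \emph{recurrent states}. Two consequences follow.
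\begin{itemize}
\item By Theorem~\ref{t.main}, each class of $\Net_R$ contains $0.q$ for exactly one recurrent state $q$.
\item By Lemma~\ref{l.quoted}(ii), such a $q$ lies in $\Loc$, and $0.q$ is the endpoint of $\Net_R$-legal executions that start at a locally recurrent state and use every letter as often as we like.
\end{itemize}

For an $H$-orbit $O\subseteq X$, let $S(O)$ be the set of recurrent states $q$ of $\Net_R$ with $[0.q]\in O$. The maps $\pi_u$ of $\Net$ and of $\Net_R$ differ only in the input coordinates outside $R$, and $H$ is generated by the letters outside $R$. So two configurations lie in the same $H$-orbit exactly when their $\Net_R$-classes differ by a vector supported outside $R$. Thus the sets $S(O)$ are nonempty, and they are the orbits of the recurrent states of $\Net_R$ under adding letters of $A\setminus R$ and stabilizing. Put
\[ h_i(O):=\max_{q\in S(O)}\ell_i(q). \]

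\begin{theorem}\label{t.corners}
Let $\Net$ be any network. A class $\xi$ in the $H$-orbit $O$ is recurrent if and only if $\ell_i(\xi)>h_i(O)$ for all $i$. Moreover,
\[ \sum_{\xi\in\Rec(\Net)/E}\ \prod_{i=1}^kz_i^{\ell_i(\xi)}=\sum_O\prod_{i=1}^k\frac{z_i^{h_i(O)+s_i(c_i)}}{1-z_i^{s_i(c_i)}}. \]
\end{theorem}

For a strongly connected critical network we have $k=1$, $E=0$ and $R=A\setminus\{c_1\}$, which gives Theorem~\ref{t.levels}.

\begin{example}
For the sandpile network on the triangle, the thief network has six recurrent states. They form three orbits, with largest levels $2,2,3$. The series is $z(2z^2+z^3)/(1-z)=2z^3+3z^4+3z^5+\cdots$, in agreement with \cite[Example~4.22(ii)]{CL22}.
\end{example}

\begin{proof}[Proof of Theorem~\ref{t.corners}]
We claim that $h_i(O)$ is the maximum of $\ell_i$ on $O\cap X_i$. Each $[0.q]$ with $q\in S(O)$ lies in $O\cap X_i$, so the maximum is at least $h_i(O)$.

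For the other inequality, let $[x.p]\in O$ with $p\in\Loc$ and $x\le0$ on $B_i$. Let $q$ be the recurrent state in the $\Net_R$-class of $x.p$. Then $q\in S(O)$, and processing some $u\in\Z^A$ in $\Net_R$ takes $0.q$ to $x.p$. Choose an $\Net_R$-legal execution $w$ that starts at a locally recurrent state, ends at $0.q$, and has $|w|+u\ge0$. The set $B_i$ is closed for $\Net_R$, so Lemma~\ref{l.least} gives $|w|\le|w|+u$ on $B_i$. That is, $u\ge0$ on $B_i$.

Now return to $\Net$. By \eqref{e.monotone}, $M_u(q)\ge0$ on $B_i$. We have $\pi_u(0.q)=(x+x').p$, where $x'$ equals $M_u(q)$ outside $R$ and vanishes on $R$. Since $s_i$ is supported on $B_i$,
\[ h_i(O)\ge\ell_i(q)=\ell_i([x.p])+s_i^\top x'\ge\ell_i([x.p]). \]
This proves the claim.

By \eqref{e.threshold}, $O\cap X_i$ is therefore the set of $\xi\in O$ with $\ell_i(\xi)\le h_i(O)$. The corner of the orthant in $O$ has $i$th level $h_i(O)+s_i(c_i)$. Summing over each orthant gives the series.
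\end{proof}

\section{Realizing admissible sets}\label{s.converse}

In this section we construct networks with prescribed recurrent components. The following construction is that of \cite[\S2]{HLW15}, with the output fed back as input.

\begin{lemma}\label{l.build}
Let $K\subseteq\Z^A$ have finite index and let $P$ be a rational matrix. Let $F:\Z^A\to\Z^A$ be increasing, with $F(u+\kappa)=F(u)+P\kappa$ for all $\kappa\in K$. Then
\[ Q:=\Z^A/K,\qquad t_a\bar u:=\overline{u+a},\qquad M_a(\bar u):=F(u+a)-F(u) \]
define a network with $\Loc=Q$, total kernel $K$ and production matrix $P$. The map
\[ \theta:X\to\G,\qquad[x.\bar u]\mapsto x+u-F(u)\bmod(I-P)K \]
is a bijection that commutes with shifts.
\end{lemma}

\begin{proof}
The vector $M_a(\bar u)$ is well defined and nonnegative. Messages telescope, so that $M_n(\bar u)=F(u+n)-F(u)$. This gives the commutation relation and the values of $K$ and $P$. The vector $x+u-F(u)$ is unchanged by $\pi_a$, and it changes by $(I-P)\kappa$ when $u$ is replaced by $u+\kappa$. So $\theta$ is well defined. It is an equivariant map between two free transitive $\G$-sets, and hence is a bijection.
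\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.converse}]
Theorem~\ref{t.main} shows that $\Rec(\Net)$ is admissible, once a base point of $X$ is chosen. Conversely, let $U\subseteq\G=\Z^A/\Lambda$ be admissible. Let $K$ be the preimage of $H$ in $\Z^A$.

\emph{Step 1: coordinates.} Choose a corner for each orthant of $U$. The image of $u\in\Z^A$ in $\G$ can be written uniquely as
\[ (\text{chosen corner})+\varepsilon+\sum_if_i(u)c_i,\qquad\varepsilon\in E,\quad f_i(u)\in\Z. \]
It lies in $U$ exactly when all $f_i(u)\ge0$. For $\kappa\in K$ we have $f_i(u+\kappa)=f_i(u)+\sigma_i(\kappa)$, where $\sigma_i(\kappa)$ is the $c_i$-coordinate of the image of $\kappa$ in $H$. Extend $\sigma_i$ linearly to $\Q^A$.

The image of $u-\sum_jf_j(u)c_j$ lies in $U$, and it remains in $U$ after adding a letter $a$. Hence $f_i(u+a)\ge f_i(u)$. So $f_i$ is increasing and $\sigma_i(a)\ge0$. If $\sigma_i(a)=0$, then $f_i$ is increasing and periodic in the direction $a$, so it does not depend on $u(a)$.

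\emph{Step 2: the production matrix.} Let $D$ be the set of letters whose image lies in $E$. If a sum of letters is a unit, then so is each summand. So $D$ generates $E$, and $\Lambda$ contains a nonnegative vector $y$ with support $D$.

The lattice $\Lambda_D:=\Lambda\cap\Z^D$ is generated by a family $(y_d)_{d\in D}$ of nonnegative vectors. Indeed, if $D\ne\varnothing$, we may take $y$ primitive in $\Lambda_D$ and extend it to a basis. We then add large multiples of $y$ to the other basis vectors and pad the family with zeros.

The group $\Lambda/\Lambda_D$ is torsion free, so $\Lambda=\Lambda'\oplus\Lambda_D$ for some $\Lambda'$. Since the sum defining $H$ is direct,
\[ K=\Lambda'\oplus\Z^D\oplus\bigoplus_i\Z c_i. \]
Define a homomorphism $P_0:K\to\Z^A$ by
\[ P_0\Lambda'=0,\qquad P_0d=d+y_d\quad(d\in D),\qquad P_0c_i=c_i, \]
and extend it to a rational matrix. Its row $c_i$ is $\sigma_i$, its rows outside $D\cup\{c_1,\dots,c_k\}$ vanish, and its $D\times D$ block is nonnegative. So
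\[ P:=P_0+j\,y\,\one_{A\setminus D}^\top \]
is nonnegative for a large integer $j$. Also $PK\subseteq\Z^A$. The map $I-P$ sends $\Z^D$ onto $\Lambda_D$, sends each $c_i$ into $\Lambda_D$, and is the identity on $\Lambda'$ modulo $\Lambda_D$. Hence $(I-P)K=\Lambda$.

\emph{Step 3: the network.} Apply Lemma~\ref{l.build} to
\[ F(u):=\sum_if_i(u)\,c_i+\sum_{d\in D}\lfloor(Pu)(d)\rfloor\,d. \]
A letter outside $D\cup\{c_1,\dots,c_k\}$ has no incoming edge in the production digraph, so it is subcritical. The edges into $c_i$ come from such letters and from $c_i$ itself, and $P(c_i,c_i)=1$. Hence $\{c_i\}$ is a leading component, with $B_i=\{a:\sigma_i(a)>0\}$. No letter of $D$ is in a leading component, because the vectors of Lemma~\ref{l.linear}(i) are orthogonal to $y$.

On $B_i$ the vector $F(u)$ agrees with $f_i(u)c_i$. If $x\le0$ on $B_i$, then Step 1 gives
\[ f_i\big(x+u-F(u)\big)\le f_i\big(u-f_i(u)c_i\big)=0. \]
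Conversely, if $f_i(u)\le0$, then the configuration $F(u).\bar u$ is stable on $B_i$, and $\theta$ sends its class to the image of $u$. Therefore $\theta(X_i)=\{f_i\le0\}$. By Theorem~\ref{t.main}(i),
\[ \theta(\Rec(\Net))=\{f_1\ge1,\dots,f_k\ge1\}=U+c_1+\dots+c_k, \]
which is isomorphic to $U$.
\end{proof}

For strongly connected critical networks, closure under adding letters is essentially the only constraint.

\begin{proposition}\label{p.critical}
Let $s\in\Z^A$ be positive, and let $\Lambda$ have finite index in $\{x\in\Z^A:s^\top x=0\}$. Every nonempty proper subset $U$ of $\G=\Z^A/\Lambda$ with $U+\Mon\subseteq U$ is isomorphic to $\Rec(\Net)$ for a strongly connected critical network with $(I-P)K=\Lambda$.
\end{proposition}

\begin{proof}
Any vector becomes nonnegative after adding a large multiple of $\one$. Since $U$ is nonempty and proper, it follows that
\[ f(u):=\min\{j\in\Z:u-j\one\notin U\bmod\Lambda\} \]
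is finite. The function $f$ is increasing and $\Lambda$-invariant, it satisfies $f(u+\one)=f(u)+1$, and $U=\{f\ge1\}$. Apply Lemma~\ref{l.build} with
\[ K=\Lambda\oplus\Z\one,\qquad P=\frac{\one s^\top}{s^\top\one},\qquad F(u)=f(u)\one. \]
The matrix $P$ is positive, $P\one=\one$, and $(I-P)K=\Lambda$. If $x\le0$, then $f(x+u-F(u))\le0$. If $f(u)\le0$, then $F(u).\bar u$ is stable. So $\theta(X_1)=\{f\le0\}$, and $\theta(\Rec(\Net))=U$.
\end{proof}

When all exchange rates are equal, as for sandpile and height-arrow networks, we get a sharp bound on the number of levels that contain noninvertible components.

\begin{corollary}
Let $\Net$ be strongly connected and critical with $s=\one$. Put $t=|\Tor(\Net)|$ and $n_m=|\Rec(\Net,m)|$. Then $n_{m+1}\ge n_m$, and the inequality is strict when $0<n_m<t$. In particular, at most $t-1$ levels contain a noninvertible component. Conversely, every integer sequence that is first $0$, then strictly increasing, and then equal to $t$ occurs in this way, up to a shift of the index.
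\end{corollary}

\begin{proof}
Put $U_m=\Rec(\Net,m)$. Then $U_m+a\subseteq U_{m+1}$ for every letter $a$. If $n_{m+1}=n_m$, then $U_m+a=U_m+b$ for all letters $a,b$. The differences $a-b$ generate $\Tor(\Net)$, so $n_m$ is $0$ or $t$. For the converse, apply Proposition~\ref{p.critical} to $\G=\Z_t\times\Z$, with letters $(0,1)$ and $(1,1)$ and with $U=\{(j,m):0\le j<n_m\}$.
\end{proof}

\section{Rotor networks}

In this section we count the recurrent configurations inside a recurrent component.

\subsection{A determinant for each character}

Let $G=(V,\mathcal E)$ be a strongly connected digraph. List the edges out of each vertex $v$ cyclically as $e^v_0,e^v_1,\dots$, and write $e^+$ for the head of an edge $e$. In the sinkless rotor network, a state $\rho$ assigns an outgoing edge to each vertex. Processing $v$ advances $\rho(v)$ to the next edge and sends a chip along that edge. Here $\Lambda$ is the image of the Laplacian.

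A configuration is \emph{recurrent} if some nonempty legal execution returns it to itself. It then lies in a recurrent component \cite[Lemmas~5.3 and~5.19]{CL22}. We use the identity \cite[Theorem~7.11]{CL22}
\begin{equation}\label{e.master}
\sum_{x.\rho\text{ recurrent}}\ \prod_{v\in V}z_v^{x(v)}y_{\rho(v)}=\det\big(D(y,z)-A(y)\big).
\end{equation}
In it, $A(y)(u,v)$ is the sum of $y_e$ over the edges from $v$ to $u$, and $D(y,z)$ is diagonal with entries $(1-z_v)^{-1}\sum_jy_{e^v_j}$.

Identify $X$ with $\G$ by declaring that $[0.\rho_0]=0$, where $\rho_0(v)=e^v_0$. Fix a vertex $v_0$. For a character $\chi$ of $\G$, let $Z_\chi(z)$ be the determinant in \eqref{e.master} evaluated at
\[ z_v=\chi(v)z,\qquad y_{e^v_j}=\prod_{l=1}^j\frac{\chi(v)}{\chi((e^v_l)^+)}. \]

\begin{proposition}\label{p.rotor}
The number of recurrent configurations in a recurrent component $\xi$ with $m$ chips is
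\[ \frac1{|\Tor(\Net)|}\sum_{\chi:\ \chi(v_0)=1}\chi(\xi)^{-1}\,[z^m]Z_\chi(z). \]
\end{proposition}

\begin{proof}
Processing $v$ preserves the class. So advancing the rotor at $v$ to $e^v_l$, with the chips left in place, changes the class by $v-(e^v_l)^+$. Hence $\chi([x.\rho])=\prod_v\chi(v)^{x(v)}y_{\rho(v)}$. By \eqref{e.master}, $[z^m]Z_\chi$ is the sum of $\chi([x.\rho])$ over the recurrent configurations with $m$ chips.

We have $\G=\Tor(\Net)\oplus\Z v_0$, where the second coordinate is the number of chips. So orthogonality of characters selects the configurations of class $\xi$. These lie in the component $\xi$, because a class contains at most one recurrent component.
\end{proof}

\subsection{The cycle}

On the bidirected $n$-cycle, let $e_0^{v_j}$ point to $v_{j+1}$. The characters with $\chi(v_0)=1$ are given by $\chi(v_j)=\omega^j$ with $\omega^n=1$. The edge weights are $1$ in the forward direction and $\omega$ in the backward direction, so $\chi$ sends a configuration of weight $i$ to $\omega^i$. Write $Z_\omega$ for $Z_\chi$.

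\begin{lemma}\label{l.chambers}
If $\omega$ has order $d$, then
\[ Z_\omega(z)=2\,T_{n/d}\Big(\frac{1+z^d\cos(\pi d/2)}{1-z^d}\Big)-2. \]
\end{lemma}

\begin{proof}
The matrix is cyclic tridiagonal. Its diagonal entries are $g_j=(1+\omega)/(1-\omega^jz)$, and its entries are $-1$ on one side of the diagonal and $-\omega$ on the other. In the expansion of the determinant, the two $n$-cycles contribute $-1-\omega^n=-2$. The remaining permutations correspond to matchings of the cycle, with weight $-\omega$ for each matched pair and $g_j$ for each unmatched vertex. Therefore
\[ Z_\omega=\tr(W_{n-1}\cdots W_0)-2,\qquad W_j:=\begin{pmatrix}g_j&-\omega\\1&0\end{pmatrix}. \]
The sequence $W_j$ has period $d$, and $W:=W_{d-1}\cdots W_0$ has determinant $\omega^d=1$. So, with $\Delta(z):=\tr W$, we get $Z_\omega=2T_{n/d}(\Delta/2)-2$.

Replacing $z$ by $\omega z$ permutes the factors of $W$ cyclically, so $\Delta(\omega z)=\Delta(z)$. Moreover, $(1-z^d)\Delta(z)$ is a polynomial of degree at most $d$. Only its constant and top coefficients can be nonzero, and hence
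\[ \Delta(z)=\frac{\Delta(0)-\Delta(\infty)z^d}{1-z^d}. \]
At $z=0$ all the $W_j$ are equal and have eigenvalues $1$ and $\omega$, so $\Delta(0)=2$. At $z=\infty$ they are again equal, with eigenvalues $\pm\sqrt{-\omega}$. So $\Delta(\infty)=0$ for odd $d$, and $\Delta(\infty)=2(-\omega)^{d/2}=-2(-1)^{d/2}$ for even $d$. In both cases $\Delta(\infty)=-2\cos(\pi d/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.cycle}]
By Proposition~\ref{p.rotor}, $r(n,m,i)=\frac1n\sum_{\omega^n=1}\omega^{-i}[z^m]Z_\omega$. By Lemma~\ref{l.chambers}, $Z_\omega$ depends only on the order $d$ of $\omega$ and is a series in $z^d$. Grouping the terms by $d$ gives the formula. The sum $\psi_d(i)$ depends only on $\gcd(d,i)$, which for $d\mid\gcd(n,m)$ is determined by $\gcd(n,m,i)$.
\end{proof}

\begin{example}
The formula gives $r(3,3,i)=(74+2\psi_3(i))/3$, that is, $26,24,24$. It also gives $r(4,4,i)=120+\psi_4(i)$, that is, $122,120,118,120$. These are the first two rows of \cite[Table~8.1]{CL22}.
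\end{example}

\subsection{The size of the discrepancy}

Theorem~\ref{t.cycle} gives
\begin{equation}\label{e.diag}
r(n,n,i)=\frac1n\sum_{d\mid n}\psi_d(i)\,\Phi_d.
\end{equation}
Here $\Phi_d=a_{n/d}$ for odd $d$, $\Phi_d=b_{n/d}$ for $4\mid d$, and $\Phi_d=0$ otherwise, where
\[ a_j:=[z^j]\,2T_j\Big(\frac1{1-z}\Big),\qquad b_j:=[z^j]\,2T_j\Big(\frac{1+z}{1-z}\Big). \]

\begin{lemma}\label{l.asymp}
For $j\ge1$ we have $a_j\asymp\alpha^j/\sqrt j$ and $b_j\asymp\beta^j/\sqrt j$.
\end{lemma}

\begin{proof}
Put $z=t^2$, and in the two cases let
\[ g(t)=\frac{1+t\sqrt{2-t^2}}{1-t^2}\qquad\text{and}\qquad g(t)=\frac{1+t}{1-t}, \]
respectively. Then $g(t)g(-t)=1$, and $(g(t)+g(-t))/2$ is the argument of $T_j$. So the number we want is
\[ [t^{2j}]\big(g(t)^j+g(-t)^j\big)=2[t^{2j}]g(t)^j. \]
All Taylor coefficients $g_l$ of $g$ are positive. In the first case this holds because the partial sums of the Taylor coefficients of $\sqrt{2-z}$ decrease to $1$.

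Let $t_0\in(0,1)$ minimize $g(t)/t^2$. The probability distribution $g_lt_0^l/g(t_0)$ on $\N$ has mean $2$, finite variance and full support. If $S_j$ is a sum of $j$ independent samples from it, then
\[ [t^{2j}]g(t)^j=\big(g(t_0)/t_0^2\big)^j\;\mathbb P(S_j=2j). \]
By the local limit theorem for lattice variables \cite[\S3.5]{Dur19}, $\sqrt j\,\mathbb P(S_j=2j)$ tends to a positive constant. It is also positive for every $j$.

It remains to compute the minima. In the second case the critical point satisfies $t^2+t=1$, and the minimum is $\beta$. In the first case, substitute $t^2=2\eta^2/(1+\eta^2)$ with $0<\eta<1$. This gives
\[ \frac{g(t)}{t^2}=\frac{(1+\eta)(1+\eta^2)}{2\eta^2(1-\eta)}. \]
The critical point satisfies $\eta^3+\eta^2+\eta=1$, and the minimum is $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.growth}]
The divisor $p$ is either $4$ or an odd prime. Put $J=n/p$. We have $\psi_d(0)=\varphi(d)$ and $\psi_d(1)=\mu(d)$, and every $\Phi_d$ is nonnegative. So \eqref{e.diag} gives
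\[ \delta_n\ge r(n,n,0)-r(n,n,1)\ge\frac{\varphi(p)-\mu(p)}n\,\Phi_p\ge\frac{\Phi_p}{2J}. \]
With Lemma~\ref{l.asymp}, this is the lower bound.

The term $d=1$ of \eqref{e.diag} does not depend on $i$, and $\Phi_2=0$. Since $|\psi_d(i)|\le d$,
\[ \delta_n\le2\sum_{d\mid n,\ d\ge p}\frac{\Phi_d}{n/d}. \]
The numbers $j=n/d$ in this sum are distinct and at most $J$. If $p=4$, each term is $O(\beta^jj^{-3/2})$, so the sum is $O(\beta^JJ^{-3/2})$. If $p$ is odd, the terms with odd $d$ contribute $O(\alpha^JJ^{-3/2})$ in the same way. Terms with $4\mid d$ can then occur only when $p=3$. They have $j\le3J/4$, so they contribute $O(\beta^{3J/4})$. This is smaller, because $\beta^{3/4}<6.1<\alpha$.
\end{proof}

\section{Concluding remarks}

We end with two problems that our results leave open.

\subsection{Unary networks}

The networks built in \S\ref{s.converse} have a single processor that reads all the letters. Most familiar networks are \emph{unary}, with one letter for each processor, and Theorem~\ref{t.converse} does not describe that smaller family.

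\begin{question}
Which admissible sets arise from unary networks?
\end{question}

\subsection{Configurations in other critical networks}

Theorem~\ref{t.levels} counts recurrent components in every strongly connected critical network. Our count of the configurations inside a component rests on \eqref{e.master}, and so it applies only to rotor networks.

\begin{question}
Is there an analogue of Theorem~\ref{t.cycle} for height-arrow networks on cycles with multiple edges?
\end{question}

\end{document}
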